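\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\intq}{\int\! d\mathbf{y}\,\sqrt{q}\;}
\DeclareMathOperator{\tr}{tr}

\title{\boldmath Anomaly freedom in effective Loop Quantum Cosmology to all orders: exact counterterms and their uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We solve the anomaly problem of the deformed algebra approach to loop quantum cosmology without symmetry reduction or perturbative truncation, for counterterms that depend on the full phase-space variables. Every holonomy correction of the $\bar\mu$ type whose square is even and analytic, including the usual sine, admits an explicit and exactly first-class constraint, for any scalar potential. Among analytic, parity-even constraints built from the extrinsic curvature, the Ricci tensor, the scalar field, its gradient and its squared momentum, this solution is unique up to an overall factor and a canonical transformation. Its structure function is a square and never changes sign. We also show that the standard second-order algebra, deformed by a cosine, cannot be continued to third order by regular parity-even local counterterms, whatever their derivative order.}

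\begin{document}
\maketitle

\section{Introduction}

Loop quantum cosmology (LQC) applies the methods of loop quantum gravity to the Universe as a whole. In its deformed algebra approach, the Hamiltonian constraint receives a holonomy correction $\fc\to g(\fc,\fp)$, and counterterms keep the constraints first class at second order in perturbations. De Sousa, Barrau and Martineau \cite{DBM25} recently allowed these counterterms to depend on the full fields $(K^i_a,E^a_i)$. Within their second-order ansatz, they found that the usual correction $\sin(\delta\fc)/\delta$ is excluded and that a correction of the background alone must be trivial. The general case was left as three nonlinear differential equations.

A counterterm that depends on the full fields makes sense without any background. We therefore ask which corrections survive when the algebra has to close \emph{exactly}.\\

The answer has three parts. First, an exact solution exists for the sine and for an infinite family of other corrections, so the exclusion found in \cite{DBM25} is a property of the ansatz used there. Second, this solution is unique in a class that allows an arbitrary function of sixteen variables. It deforms the algebra by $\Omega=(g\,\partial_\fc g/\fc)^2\geq0$. Third, the familiar solution with $\Omega=\cos(2\delta\fc)$ is anomalous at third order, even in a class that allows derivatives of any order.

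\section{Effective loop quantum cosmology}

The anomaly-free second-order constraint with holonomy corrections was obtained in \cite{CMBG} and extended to generalized corrections in \cite{HanLiu,DBM24}. Its standard form has the structure function $\frac12\partial_\fc^2g^2$, which changes sign for any periodic correction \cite{DMRB}. Corrections to the other constraints were studied in \cite{Thezier}, and a much wider ansatz, with covariance conditions, in \cite{BDD}. These analyses stop at second order.\\

In the full theory, general relativity is known to be rigid \cite{HKT,GomesShyam}, and deforming its extrinsic curvature term alone spoils closure \cite{ABN}. Mimetic \cite{LLNW} and cuscuton \cite{AfshordiGiesel} actions reproduce the LQC background, with an additional field that selects a foliation.

Two lines of work are closest to ours. Cuttell and Sakellariadou \cite{CS} assumed a deformed bracket and solved for constraints built from a restricted list of scalar invariants. They found that gravitational and matter terms enter through one combination, and obtained bouncing cosmologies. Mukohyama and Noui \cite{MN} studied functions of the vacuum constraint, which cease to be first class when minimally coupled matter is added (see \cite{Lin,LinLalak} for other couplings). The idea of taking a function of the classical constraint, and the fact that its squared derivative then deforms the bracket, come from these works. What we add is the coupling that restores closure while leaving the homogeneous matter Hamiltonian uncorrected, the uniqueness proof, and the third-order obstruction.

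\subsection{Variables and holonomy corrections}

We set $2\kappa=16\pi G_{\rm N}=1$. Modulo the Gauss constraint, the pair $(K^i_a,E^a_i)$ reduces to the metric $q_{ab}$ and its momentum $\sqrt q\,P^{ab}$ \cite{Thiemann}. Symmetric tensors are written as matrices in an orthonormal frame. The extrinsic curvature and the momentum are
\begin{equation}
K=\fb\,\one+\sigma,\qquad \tr\sigma=0,\qquad P=K-(\tr K)\one=-2\fb\,\one+\sigma .
\end{equation}
Let $G$ be the Einstein tensor of $q_{ab}$, so that $R=-2\tr G$. Matter is a scalar field with an analytic potential $V$, and we write $\Pi=\pi_\phi/\sqrt q$ and $\phi_a=\nabla_a\phi$. Two scalars play a central role,
\begin{equation}
x=R+6\fb^2-\tr\sigma^2,\qquad w=\tfrac12\phi_a\phi^a .
\end{equation}
Note that $\partial x/\partial P=-2K$ and $\partial x/\partial G=-2\,\one$.\\

On a flat FLRW background, $K^i_a=\fc\,\delta^i_a$ and $E^a_i=\fp\,\delta^a_i$. Then $\fb=\fc/\sqrt\fp$, while $\sigma$, $G$ and $\phi_a$ vanish. A generalized holonomy correction replaces $x=6\fc^2/\fp$ by $6g^2/\fp$, with $g\to\fc$ at low curvature. The usual one is $g=\sin(\delta\fc)/\delta$ with $\delta=\lambda/\sqrt\fp$.

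\subsection{Constraints and counterterms}
\label{sec:class}

The Gauss constraint $\mathbb G$ is classical, and so is the diffeomorphism constraint,
\begin{equation}
\mathbb D[N^a]=\intq N^a\mathcal D_a,\qquad \mathcal D^a=-2\nabla_bP^{ab}+\Pi\,\phi^a .
\end{equation}
The Hamiltonian constraint is
\begin{equation}
\mathbb H[N]=\intq N\,\cH,\qquad \cH=\tfrac12\Pi^2+V(\phi)+\cF(P,G,\phi_a,\phi).
\label{eq:class}
\end{equation}
General relativity has $\cF=-x+w$. All corrections and counterterms are contained in $\cF$, on which we make three assumptions.
\begin{enumerate}
\item[(A)] $\cF$ is $O(3)$ invariant. It is analytic on a connected neighborhood of the FLRW data, with $\fb$ in an interval symmetric about $0$ and $\phi$ in an interval. At least one of these data solves $\cH=0$ with $\Pi\neq0$.
\item[(B)] On FLRW data, $\cF=-6g^2/\fp$.
\item[(C)] For some value $\phi_0$ of the field, $\cF=-x+w$ up to terms of dimension three or more. Here $K$ and $\nabla$ have dimension one, and $G$ has dimension two.
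\end{enumerate}
This covers counterterms multiplying $\Pi^2$ or $V$. Indeed, a constraint in these variables that can be solved for $\Pi^2$ takes the form \eqref{eq:class} after division by a nonvanishing function, which preserves the first-class property. No separate correction of the perturbations has to be specified, since $\cF$ is arbitrary away from FLRW data.

Assumptions (A) and (B) already imply the $\bar\mu$ scaling, $g^2/\fp=\chi(\fb)$ for some analytic function $\chi$. We call the system first class if its brackets vanish on all local solutions of the constraints. No form is assumed for the structure functions.

\section{Closure of the algebra on the full phase space}

\subsection{Brackets computation}

\subsubsection{Brackets $\{\mathbb H,\mathbb G\}$ and $\{\mathbb H,\mathbb D\}$}

The quantity $\sqrt q\,\cH$ is a scalar density and is invariant under triad rotations. Both brackets therefore keep their classical form for any $\cF$.

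\subsubsection{Bracket $\{\mathbb H,\mathbb H\}$}

We use the symmetric product of symmetric matrices
\begin{equation}
(A\times B)^{ab}=\epsilon^{acd}\epsilon^{bef}A_{ce}B_{df}.
\end{equation}
For $A=\mathrm{diag}(a_1,a_2,a_3)$, its components are, up to permutations,
\begin{equation}
(A\times B)_{33}=a_1B_{22}+a_2B_{11},\qquad (A\times B)_{12}=-a_3B_{12}.
\label{eq:cross}
\end{equation}
Hence $B\mapsto A\times B$ is invertible when $\det A\neq0$. Also $\one\times B=(\tr B)\one-B$, so that $\one\times K=-P$. Let us define
\begin{equation}
F=\frac12\frac{\partial\cF}{\partial P},\qquad S=\frac12\frac{\partial\cF}{\partial G},\qquad \cF^a=\frac{\partial\cF}{\partial\phi_a}.
\end{equation}

The flow of $\mathbb H[M]$ gives $\delta q_{ab}=2MF_{ab}$ and $\delta\phi=M\Pi$. Terms in which no derivative acts on a lapse drop out upon antisymmetrization. Up to undifferentiated $\delta q_{ab}$, one has $\delta G^{ab}=\frac12\epsilon^{acd}\epsilon^{bef}\nabla_c\nabla_e\delta q_{df}$. Therefore
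\begin{equation}
\bigl\{\mathbb H[N],\mathbb H[M]\bigr\}=\intq N\Bigl[2\bigl(S\times\nabla_c\nabla_e(MF)\bigr)^{ce}+\cF^c\nabla_c(M\Pi)\Bigr]-(N\leftrightarrow M).
\end{equation}
Let $\omega_c=N\nabla_cM-M\nabla_cN$. The gravitational part of the integrand is $2(S\times F)^{ce}\nabla_e\omega_c+4\omega_c(S\times\nabla_eF)^{ce}$. One integration by parts gives the exact expression
\begin{equation}
\bigl\{\mathbb H[N],\mathbb H[M]\bigr\}=\intq\omega_c\,\cX^c,\qquad
\cX^c=2\bigl(S\times\nabla_eF-F\times\nabla_eS\bigr)^{ce}+\Pi\,\cF^c .
\label{eq:X}
\end{equation}

\subsubsection{Anomaly equations}

Since the lapses are arbitrary, the system is first class if and only if $\cX^c$ vanishes on solutions of the constraints. On the space of arguments $Z=(P,G,\phi_a,\phi)$, consider the one-form
\begin{equation}
\Theta=S\times dF-F\times dS ,
\end{equation}
whose values are symmetric matrices. Then $\cX^c=2\Theta(\nabla_eZ)^{ce}+\Pi\cF^c$.

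We first determine which data can occur at a point. Take any $Z$ in the open set $V+\cF<0$ and solve $\cH=0$ for $\Pi$, with either sign. For analytic $q_{ab}$ and $\phi$, the equations $\mathcal D^a=0$ can be solved for $\partial_3P^{a3}$, so the Cauchy--Kovalevskaya theorem provides local solutions. At the chosen point, $\nabla P$, $\nabla G$ and $\nabla_e\phi_a$ are thus restricted only by
\begin{equation}
2\nabla_eP^{ae}=\Pi\phi^a,\qquad \nabla_eG^{ae}=0,\qquad \nabla_{[e}\phi_{a]}=0 .
\label{eq:jets}
\end{equation}

The part of $\cX^c$ that is linear in $\nabla P$ can therefore depend only on $\nabla_eP^{ae}$. Taking $\nabla_eP=n_eU$, we see that the $dP$ component of $\Theta$ acts as $U\mapsto BU$ for some matrix $B$. As $BU$ is symmetric for every symmetric $U$, the matrix $B$ is a multiple of $\one$. The same argument applies to the $dG$ component. The $d\phi_a$ component is a tensor $\Theta^{cea}$ that is symmetric in $(c,e)$ and must be antisymmetric in $(e,a)$, so it vanishes. This leaves
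\begin{equation}
S\times dF-F\times dS=-\Omega\,dP+\Xi\,dG+T\,d\phi ,
\label{eq:A1}
\end{equation}
with scalars $\Omega$, $\Xi$ and a matrix $T$. On the data \eqref{eq:jets}, we now have $\cX^c=\Pi(\cF^c-\Omega\phi^c)+2T^{ce}\phi_e$. Both signs of $\Pi$ occur, hence
\begin{equation}
\cF^c=\Omega\,\phi^c,\qquad T^{ce}\phi_e=0 .
\label{eq:A2}
\end{equation}
By analyticity, Eqs.~\eqref{eq:A1} and \eqref{eq:A2} hold on the whole domain. Conversely, they imply $\cX^c=\Omega\mathcal D^c$, that is,
\begin{equation}
\bigl\{\mathbb H[N],\mathbb H[M]\bigr\}=\mathbb D\bigl[\Omega\,q^{ab}(N\partial_bM-M\partial_bN)\bigr].
\label{eq:algebra}
\end{equation}
These equations are thus the complete anomaly conditions, and any first-class system in our class has the usual deformed algebra off shell.

\subsection{Solution of the anomaly equations}

\subsubsection{An exact solution}

Let us try $\cF=-\Psi(x,w)$. Then $S=\Psi_x\one$ and $F=\Psi_xK$. The terms in $d\Psi_x$ cancel in $\Theta$, which equals $-\Psi_x^2\,dP$. Equation~\eqref{eq:A1} holds with $\Omega=\Psi_x^2$ and $\Xi=T=0$, while Eq.~\eqref{eq:A2} becomes
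\begin{equation}
\Psi_w+\Psi_x^2=0 .
\label{eq:HJ}
\end{equation}
This is the Hamilton--Jacobi equation of a free particle, and the holonomy correction provides its initial condition. If $\chi$ is even, the relation
\begin{equation}
\psi(6\fb^2)=6\chi(\fb)
\label{eq:psi}
\end{equation}
defines an analytic function $\psi(x)=x+O(x^2)$. We set
\begin{equation}
\Psi(x,w)=\psi(\xi)+w\,\psi'(\xi)^2,\qquad\text{where}\qquad x=\xi+2w\,\psi'(\xi).
\label{eq:Psi}
\end{equation}
The second equation determines $\xi(x,w)$ analytically near $w=0$, and continues to do so while $1+2w\psi''(\xi)>0$. Differentiating both equations gives $d\Psi=\psi'(\xi)\,dx-\psi'(\xi)^2dw$, which proves Eq.~\eqref{eq:HJ}. Since $\Psi(x,0)=\psi(x)$, conditions (B) and (C) hold. We have obtained the following.

\paragraph{Result 1.} \emph{Let $g^2/\fp$ be an even analytic function of $\fc/\sqrt\fp$ with the correct classical limit. For every potential, the constraint}
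\begin{equation}
\cH=\tfrac12\Pi^2+V(\phi)-\Psi\Bigl(R+(\tr K)^2-\tr K^2,\ \tfrac12\phi_a\phi^a\Bigr)
\label{eq:main}
\end{equation}
\emph{reduces to the holonomy-corrected one on FLRW data, and satisfies Eq.~\eqref{eq:algebra} exactly with $\Omega=\psi'(\xi)^2$.}\\

For the usual correction, $\psi(\xi)=\rho_c\sin^2\sqrt{\xi/\rho_c}$ with $\rho_c=6/\lambda^2$, which is an entire function. With $u=2\sqrt{\xi/\rho_c}$,
\begin{equation}
\psi'=\frac{\sin u}{u},\qquad \psi''=-\frac{2}{\rho_c}\int_0^1\!dt\;t\,\frac{\sin ut}{u}.
\label{eq:sine}
\end{equation}
Thus $|\psi''|\leq2/(3\rho_c)$ for $\xi\geq0$. The constraint is regular for all such $\xi$, including the bounce, for gradient energies up to $w<3\rho_c/4$.

\subsubsection{Uniqueness up to two spatial derivatives}

Let $\cF$ now be any first-class solution obeying (A)--(C). We give weight $0$ to $P$ and $\phi$, weight $1$ to $\phi_a$, and weight $2$ to $G$. Parity removes odd weights, so $\cF=\cF_0+\cF_2+\dots$. Denote by $F_0$, $S_0$, $\Omega_0$ the values at $G=0$, $\phi_a=0$. By Eq.~\eqref{eq:A2}, $T$ vanishes there, and
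\begin{equation}
S_0\times dF_0-F_0\times dS_0=\Omega_0\,\one\times dK ,
\label{eq:low}
\end{equation}
where $d$ acts on $(K,\phi)$. At $(0,\phi_0)$, condition (C) gives $S_0=\one$, $F_0=0$ and $\Omega_0=1$. We work near this point, on a connected open set where $K$ has distinct eigenvalues $k_i$.

By $O(3)$ invariance, $S_0$ and $F_0$ are diagonal when $K$ is. We collect their eigenvalues in plane vectors $z_i=(s_i,f_i)$ and write $[z,z']=sf'-fs'$. A small rotation in the $(1,2)$ plane generates off-diagonal entries of $K$, $S_0$, $F_0$ proportional to $k_1-k_2$, $s_1-s_2$, $f_1-f_2$. By Eq.~\eqref{eq:cross}, the off-diagonal and diagonal parts of Eq.~\eqref{eq:low} read
\begin{align}
[z_3,z_1-z_2]&=\Omega_0\,(k_1-k_2),\label{eq:off}\\
[z_1,dz_2]+[z_2,dz_1]&=\Omega_0\,(dk_1+dk_2),\label{eq:diag}
\end{align}
together with their cyclic permutations.

The sum of the three equations \eqref{eq:off} gives $[z_1,z_2]+[z_2,z_3]+[z_3,z_1]=0$, so the three points are collinear. Define $U$ and $W$ by $z_i=U+k_iW$ for $i=1,2$. Equation~\eqref{eq:off} gives $[U,W]=\Omega_0\neq0$. Then $z_3=U+tW$ for some $t$, and a permutation of Eq.~\eqref{eq:off} gives $t=k_3$. Equation~\eqref{eq:diag} becomes, for each pair $i\neq j$,
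\begin{equation}
2[U,dU]+(k_i+k_j)\bigl([U,dW]+[W,dU]\bigr)+2k_ik_j[W,dW]=0 .
\end{equation}
The three rows $(1,k_i+k_j,k_ik_j)$ have determinant $\pm\prod_{i<j}(k_i-k_j)\neq0$, so each of the three one-forms vanishes. The first and the last give $dU=\vartheta U$ and $dW=\vartheta'W$, and the middle one gives $\vartheta=\vartheta'$. Hence $U$ and $W$ are constant vectors multiplied by $\mu=\sqrt{\Omega_0}$:
\begin{equation}
S_0=\mu\,(a_1\one+a_2K),\qquad F_0=\mu\,(a_3\one+a_4K),\qquad a_1a_4-a_2a_3=1 .
\end{equation}
These identities extend by analyticity to $(0,\phi_0)$, where they give $a_1=1$ and $a_3=0$, and so $a_4=1$.

The substitution $P\to P-a_2G$ replaces $S_0$ by $S_0-a_2F_0$ and thus removes $a_2$. It is canonical and preserves $\mathbb D$, because $-\sqrt q\,G^{ab}$ is the functional derivative of $\int\!\sqrt q\,R$. This type of freedom is already present in general relativity \cite{HKT}. We are left with $S_0=\mu\one$ and $F_0=\mu K$.

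At fixed $\phi$, the last equation says that $d\cF_0=-\mu\,dx_0$, where $x_0=6\fb^2-\tr\sigma^2$ is a nondegenerate quadratic form. Each Taylor coefficient of $\cF_0$ is then invariant under the Lie algebra $\mathfrak{so}(1,5)$ of this form, and is a multiple of a power of $x_0$. By (B), $\chi$ is even and $\cF_0=-\psi(x_0)$, so that $\mu=\psi'(x_0)$. Using Eq.~\eqref{eq:A2} for the gradient term, we find
\begin{equation}
\cF_0+\cF_2=-\psi(x_0)-\psi'(x_0)\,R+\psi'(x_0)^2\,w .
\end{equation}
This agrees with $-\Psi$ up to weight two.

\subsubsection{Uniqueness to all orders}

Suppose that $\cF+\Psi$ is not zero. Let $\Delta$ be its part of lowest weight $n\geq4$, and let $\Sigma=\frac12\partial\Delta/\partial G$. We subtract the anomaly equations of the two solutions at fixed $\phi$, giving each differential the weight of its variable. Weight $n-2$ in Eq.~\eqref{eq:A1} and weight $n-1$ in Eq.~\eqref{eq:A2} give
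\begin{equation}
\Sigma\times dF_0-F_0\times d\Sigma=-r\,dP+t\,dG,\qquad \frac{\partial\Delta}{\partial\phi_a}=r\,\phi^a ,
\label{eq:lin}
\end{equation}
where the scalars $r$ and $t$ have weights $n-2$ and $n-4$. It is enough to work where $\det F_0\neq0$.

The $d\phi_a$ component shows that $\Sigma$ does not depend on $\phi_a$. The other two components then show that neither $r$ nor $t$ does. Differentiating the second equation with respect to $G$ shows that $r$ does not depend on $G$. Since its weight is positive, $r=0$, and $\Delta$ is independent of $\phi_a$.

The $dG$ component reads $d_G(F_0\times\Sigma)=-t\,dG$. Its integrability condition, $d_Gt\wedge dG=0$, makes $t$ independent of $G$. As $\Sigma$ vanishes at $G=0$,
\begin{equation}
F_0\times\Sigma=-t(P)\,G .
\end{equation}
We differentiate this with respect to $P$ and use the $dP$ component, $\Sigma\times dF_0=F_0\times d_P\Sigma$. This yields
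\begin{equation}
2\,\Sigma\times dF_0=-G\,dt .
\end{equation}
Both sides are linear in $G$, so we may choose $G=-F_0\times\one$, for which $\Sigma=t\,\one$. The map $dF_0=\mu\,dK+K\,d\mu$ has rank at least five. If $t\neq0$, so does the left-hand side, whereas the right-hand side has rank at most one. Hence $t=0$ and $\Sigma=0$.

Thus $\Delta$ depends on neither $G$ nor $\phi_a$, which contradicts its positive weight. It follows that $\cF=-\Psi$ near the classical point, and near all FLRW data by analytic continuation.

\paragraph{Result 2.} \emph{Under assumptions (A)--(C), a first-class constraint exists if and only if $g^2/\fp$ is an even analytic function of $\fc/\sqrt\fp$. Near FLRW data it is then given by Eq.~\eqref{eq:main}, up to the canonical transformation $P\to P+\mathrm{const}\cdot G$. Its structure function is nonnegative, and on the background}
\begin{equation}
\Omega=\mu^2,\qquad \mu=\psi'(6\fb^2)=\frac{g\,\partial_\fc g}{\fc}.
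\label{eq:Omega}
\end{equation}
For the usual correction, $\Omega=[\sin(2\delta\fc)/(2\delta\fc)]^2$.

\subsubsection{Consequences for cosmological perturbations}

Up to cubic terms in the perturbations, and keeping the local value of $\fb$, Eq.~\eqref{eq:main} reads
\begin{equation}
\cH=\tfrac12\Pi^2+V-\psi(6\fb^2)+\mu(\fb)\,(\tr\sigma^2-R)+\mu^2w-\tfrac12\psi''R^2 .
\label{eq:second}
\end{equation}
This explains the difference with \cite{DBM25}. In the notation of that work, the factor multiplying the linearized curvature is $1+\alpha_3=\mu$. The sine is excluded there as a consequence of the condition $\partial_\fc\alpha_3=0$, which removes an anomaly proportional to $R\,\partial^2\delta N$. Here that anomaly is the term $S\times d_GF$ of $\Theta$. It is canceled by $F\times d_GS$, which comes from the $R^2$ counterterm. The ansatz of \cite{DBM25} does not contain this term.

Four-derivative counterterms cannot be avoided. By Eq.~\eqref{eq:HJ}, the coefficient of $w^2$ in $\Psi$ is $2\psi'^2\psi''$. If $\cF$ stops at weight two, Result 2 therefore forces $g^2=\fc^2$, however the perturbations are corrected.\\

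The dynamics is most easily found as follows. Wherever $\psi'(\xi)\neq0$, the constraint can be solved as $x=h(\Pi,w,\phi)$. This is the constraint of general relativity with matter energy density $h$ and lapse $\psi'(\xi)N$. The normal velocity of the field is $\partial_\Pi h=\Pi/\psi'$. Using $\frac12\Pi^2+V=\Psi$ and Eq.~\eqref{eq:Psi}, the kinetic scalar and the matter Lagrangian are
\begin{equation}
X=\frac{\Pi^2}{2\psi'^2}-w=\frac{\psi(\xi)-V}{\psi'(\xi)^2},\qquad
L=\frac{\Pi^2}{\psi'}-x=\frac{2\bigl(\psi(\xi)-V\bigr)}{\psi'(\xi)}-\xi .
\end{equation}
Both depend only on $(\xi,\phi)$. Where $\partial_\xi X\neq0$, the theory is thus Einstein gravity with a k-essence field $L(X,\phi)$, of rest energy density $\xi$.

For such a field, the curvature perturbation has the action $\frac12\int\! d\tau\,d\mathbf y\,z^2[(\partial_\tau\zeta)^2-c_s^2(\partial\zeta)^2]$, with $c_s^2=\partial_\xi L$ and $z^2=a^2(\xi+L)/(c_s^2H^2)$ \cite{GM}. Here $a^2=\fp$, $H=\fb$, $\xi+L=\Pi^2/\mu$ and $d\tau=\mu\,d\eta$, where $\eta$ is the time defined by $N=a$. We obtain
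\begin{equation}
S_\zeta=\frac12\int\! d\eta\,d\mathbf y\;\frac{a^2\Pi^2}{\fb^2}\Bigl[\frac{(\partial_\eta\zeta)^2}{c_S^2}-(\partial\zeta)^2\Bigr],\qquad c_S^2=\mu^2-\Pi^2\psi'' .
\end{equation}
Tensor modes $h_T$ obey their classical equation in the time $\tau$, that is,
\begin{equation}
\partial_\eta h_T=\mu\,\varpi/a^2,\qquad \partial_\eta\varpi=\mu\,a^2\partial^2h_T .
\end{equation}
For the usual correction, Eq.~\eqref{eq:sine} gives $\psi''<0$ for $0\leq\delta\fc\leq\pi/2$. There is then no gradient instability between the bounce and the classical regime, and both systems are regular at a bounce with $\Pi\neq0$.

\subsection{The standard solution at third order}

Result 2 leaves one natural way to save the standard solution, which is to use counterterms containing derivatives of $K$. We now allow them.

\subsubsection{Counterterms expansion}

The standard constraint \cite{CMBG,HanLiu} is the second-order expansion of $\sqrt q\,\cH_s$, with
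\begin{equation}
\cH_s=\tfrac12\Pi^2+V-6\chi(\fb)+\Omega_s(\fb)\,(\tr\sigma^2+w)-R,\qquad \Omega_s=\tfrac12\chi'' .
\end{equation}
To see this, insert $\fb=K^i_aE^a_i/(3\sqrt{\det E})$. The classical factors $\fc$, $\fc^2$ of $\delta K$, $\delta E$ become $g\partial_\fc g$ and $3g^2-2\fc g\partial_\fc g$. The factors $1$, $\fc$, $\fc^2$ of $\delta K\delta K$, $\delta K\delta E$, $\delta E\delta E$ become $\Omega_s$, $2g\partial_\fc g-\fc\Omega_s$ and $6\fc g\partial_\fc g-3g^2-2\fc^2\Omega_s$. We call $\chi_4$ the coefficient of $\fb^4$ in $\chi$. For the sine, $\chi_4=-\lambda^2/3$.\\

Consider $\cH=\cH_s+Y$, where $Y$ is a parity-even scalar, given by a power series in $K$, $G$ and their covariant derivatives of any order. It may also depend regularly on the matter fields, evenly in $\Pi$. We require that $Y$ leave the second-order constraint unchanged around every flat FLRW background. This means that $Y$ has no part of order zero or one, and that its quadratic part is a total derivative.

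We ask that $\{\mathbb H[N],\mathbb H[M]\}=\mathbb D[\beta^a]$ through third order, for some local vector $\beta^a$ given by a similar series. As usual in this approach, the identity is required off shell. We assume that $V(\phi_0)=0$ for some $\phi_0$, and evaluate it at $\phi=\phi_0$, $\Pi=0$. There $\delta\mathbb H/\delta\pi_\phi=0$, so matter drops out.

The identity must hold separately for each dimension and each number of spatial derivatives. The bracket of terms of dimensions $d_1$ and $d_2$ has dimension $d_1+d_2-1$, and we study dimension five. The only terms of dimension three are $\fb^3$, $\fb\tr\sigma^2$ and $\tr\sigma^3$, whose mutual brackets drop out because they contain no derivatives. Only the bracket of the classical constraint with terms of dimension four remains. Up to a quartic term, the most general $Y$ of dimension four is
\begin{subequations}
\begin{align}
Y_4&=f\,\fb\tr\sigma^3+e_1\tr(\sigma^2G)+e_2\tr\sigma^2\tr G+\nabla_aJ^a,\\
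J^a&=j_1\nabla_b(\sigma^2)^{ab}+j_2\nabla^a\tr\sigma^2+j_3\,\sigma^{ab}\nabla^c\sigma_{cb}+j_4\,\sigma^{ab}\nabla_b\fb ,
\end{align}
\end{subequations}
with constant coefficients. The constraint $\mathcal D_a=0$ reads $\nabla_a\fb=\frac12\nabla^c\sigma_{ca}$, so we set $j=j_3+j_4/2$.

\subsubsection{Anomaly with two derivatives}

Equation~\eqref{eq:X} applies to all the terms except $\nabla_aJ^a$, with
\begin{equation}
S=\one+O(\sigma^2),\qquad F=\tfrac12\chi'\,\one+\Omega_s\,\sigma+O(\sigma^2).
\end{equation}
The quadratic remainders are combinations of $\sigma^2$ and $(\tr\sigma^2)\one$. To second order, these terms contribute
\begin{equation}
\Omega_s\mathcal D^c-2\Omega_s'\,\sigma^{ce}\nabla_e\fb+\dots
\end{equation}
to $\cX^c$, where the dots stand for multiples of $\nabla_e(\sigma^2)^{ce}$ and $\nabla^c\tr\sigma^2$.

The remaining term, $-\int\!\sqrt q\,J^a\nabla_aN$, must be varied along the flow of the classical kinetic term,
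\begin{equation}
\delta q_{ab}=2MK_{ab},\qquad \delta\sigma^a{}_b=-3M\fb\,\sigma^a{}_b,\qquad \delta\fb=-M\bigl(\tfrac32\fb^2+\tfrac14\tr\sigma^2\bigr).
\end{equation}
Terms in $\nabla_aN\nabla_bM$ have a symmetric coefficient and cancel upon antisymmetrization. In the other terms, to the order needed, $\sqrt q$ scales at the rate $3\fb$, the inverse metric at the rate $-2\fb$, and each factor $\sigma$ or $\nabla\fb$ at the rate $-3\fb$. The contribution to $\cX^c$ is thus $-5\fb J^c$. On $\mathcal D_a=0$, the part we are studying is
\begin{equation}
\cX^c=-\fb\,(12\chi_4+5j)\,\sigma^{ce}\nabla^d\sigma_{de}+\dots
\end{equation}
At a point, choose $\sigma\propto\mathrm{diag}(1,-1,0)$ and let $\nabla_2\sigma_{12}=\nabla_2\sigma_{21}$ be the only nonzero derivatives of $\sigma$. Then $\nabla(\sigma^2)=0$, so the dots vanish, while $\sigma^{ce}\nabla^d\sigma_{de}\neq0$. Closure requires
\begin{equation}
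12\chi_4+5j=0 .
\label{eq:two}
\end{equation}

\subsubsection{Anomaly with four derivatives}

The flow of the classical term $-R$ leaves the metric fixed and gives
\begin{equation}
\delta_MP=\nabla\nabla M-\one\,\nabla^2M-MG .
\end{equation}
The four-derivative part of the bracket is $\mathcal B=\delta_M\mathcal Y[N]-\delta_N\mathcal Y[M]$, where $\mathcal Y[N]$ is the smeared two-derivative part of $Y_4$. As $\mathcal B$ starts at third order, the corresponding $\beta^a$ starts at second order. So $\mathcal B$ must vanish at third order whenever $\mathcal D_a$ vanishes at first order.

We work in a periodic cell, with $\fb=0$ and with $\sigma$ and $G$ transverse and traceless at first order. For these data $\delta_M\nabla_a\fb=\frac12\delta_M\nabla^c\sigma_{ca}$ at leading order, and the term in $e_2$ does not contribute. We may therefore use
\begin{equation}
\mathcal Y[N]=\intq\Bigl[e_1N\tr(\sigma^2G)+j_1\tr(\sigma^2\nabla\nabla N)+j_2\tr\sigma^2\,\nabla^2N-j\,\nabla_aN\,\sigma^{ab}\nabla^c\sigma_{cb}\Bigr],
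\end{equation}
with $\delta_M\sigma$ the traceless part of $\nabla\nabla M-MG$.

First, take $N=1$. This gives
\begin{equation}
\mathcal B=2\int\! d\mathbf y\,\Bigl[(e_1+j_1)\tr(\sigma G\,\nabla\nabla M)+\bigl(j_2-\tfrac13e_1\bigr)\tr(\sigma G)\,\nabla^2M\Bigr].
\end{equation}
The waves $\sigma_{23}\propto\cos y^1$, $G_{13}\propto\cos y^2$, $\delta M\propto\sin y^1\sin y^2$ isolate the first term. The waves $\sigma_{12}\propto G_{12}\propto\cos y^3$, $\delta M\propto\cos2y^3$ isolate the second. Both coefficients must vanish, so
\begin{equation}
j_1+3j_2=0 .
\label{eq:foura}
\end{equation}

Second, take a flat metric and arbitrary lapses. We have $\nabla^c\delta_M\sigma_{cb}=\frac23\nabla_b\nabla^2M$, and the term $\tr(\sigma\,\nabla\nabla M\,\nabla\nabla N)$ is symmetric in the lapses. After one integration by parts,
\begin{equation}
\mathcal B=\tfrac23\,(j-j_1-3j_2)\int\! d\mathbf y\;\sigma^{ab}\bigl(\nabla^2M\,\nabla_a\nabla_bN-\nabla^2N\,\nabla_a\nabla_bM\bigr).
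\end{equation}
Give $N$, $M$ and $\sigma$ the wave vectors $n$, $m$ and $-n-m$. The integral is proportional to $(m^2-n^2)\,\sigma^{ab}n_an_b$, which can be made nonzero when $n$ and $m$ are not parallel and have different lengths. Hence $j=j_1+3j_2$. Equations~\eqref{eq:foura} and \eqref{eq:two} now give $j=0$ and $\chi_4=0$.

\paragraph{Result 3.} \emph{Assume that the potential vanishes somewhere. If $\partial_\fc^4g^2\neq0$ at $\fc=0$, no counterterm $Y$ of the above kind extends the standard deformed algebra to third order. This applies in particular to $g=\sin(\delta\fc)/\delta$ with $\Omega_s=\cos(2\delta\fc)$.}

\section{Conclusion}

When the counterterms depend on the full phase space, the anomaly equations can be solved in closed form. Every even analytic correction in the $\bar\mu$ scheme is allowed, the usual one included, and the background then determines the whole constraint within the class of Section~\ref{sec:class}. The structure function is the square \eqref{eq:Omega}, so this class contains no signature change. The cosine deformation, from which signature change is usually inferred, fails one order beyond the one at which it was derived.\\

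The exact solution also shows what closure costs. Away from the bounce it is locally general relativity with a k-essence field and a rescaled lapse. The canonical evolution is regular at the bounce, but the spacetime metric built with the lapse $\psi'N$ degenerates there. Moreover, the constraint is periodic in $\fc$ only on FLRW data. On the branch $\pi/2<\delta\fc<\pi$ one has $\mu<0$, so the equivalent k-essence violates the null energy condition, and perturbations do not become classical as $\delta\fc\to\pi$. By Result 2, no other choice of counterterms in the class removes these features.\\

Parity-odd and nonlocal counterterms, and those that are odd in $\Pi$ or singular at low curvature, lie outside our assumptions. Constraints with derivatives of $K$ were examined only as extensions of the standard solution. A theory with two classical branches would have to be sought beyond the class solved here, for instance in one of these directions.

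\end{document}
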